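\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AL}{\mathbf{AL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\HA}{\mathbf{HA}^\omega}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LC}{\mathcal{L}_{\C}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Chi}{\mathbf{Ch}^{\mathrm{i}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Aw}{\forall^{\w}}
\newcommand{\Ew}{\exists^{\w}}
\newcommand{\As}{\forall^{\st}}
\newcommand{\Es}{\exists^{\st}}
\newcommand{\Am}{\tilde\forall}
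\newcommand{\bang}{{!}}
\newcommand{\lto}{\multimap}
\newcommand{\maj}{\leq^{*}}
\newcommand{\ub}[2]{\forall #1 \sqsubset #2\;}
\newcommand{\ii}[1]{\{\!\{#1\}\!\}}
\newcommand{\Ceta}{\textup{(C$_\eta$)}}
\newcommand{\Cjoin}{\textup{(C$_\sqcup$)}}
\newcommand{\Cbang}{\textup{(C$_{!}$)}}
\newcommand{\Ccomp}{\textup{(C$_\circ$)}}
\newcommand{\QFAC}{\mathsf{QFAC}}
\newcommand{\JOIN}{\mathsf{JOIN}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\MKV}{\mathsf{MKV}}
\newcommand{\sg}{\mathrm{sg}}

\title{Characterising Parametrised Functional Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the soundness theorem for the parametrised functional
interpretation of Dinis and Oliva to a soundness and completeness theorem,
under conditions on the parameters which are necessary as well as sufficient.
This answers their question about a parametric characterisation theorem. The
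characteristic principles use a new predicate for witnesses, and we prove that
the quantifiers of the source theory cannot replace it. As an application we
show that their bounded Diller--Nahm interpretation is new: it is incomparable
with each of their other sound instances, including the bounded functional
interpretation.

\medskip
\noindent\emph{Keywords:} functional interpretations, characterisation theorem,
affine logic, majorizability.

\noindent\emph{MSC:} 03F07, 03F10, 03F30, 03F52, 03F55.
\end{abstract}

\section{Introduction}

G\"odel's Dialectica interpretation \cite{Godel} comes with two theorems. The
soundness theorem extracts witnessing terms from proofs. The characterisation
theorem lists principles which make every formula equivalent to its
interpretation (see \cite{Kohlenbach,Troelstra}). As these principles are
themselves interpretable, the two theorems together determine which formulas
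have witnesses. Similar results are known for modified realizability
\cite{Kreisel}, the Diller--Nahm interpretation \cite{DN}, the bounded
interpretations \cite{FN,FO05} and the Herbrandized interpretations \cite{BBS}.

Continuing the programme begun in \cite{Oliva}, Dinis and Oliva \cite{DO}
brought all these families under a single interpretation of affine logic. One
parameter, $z \prec a$, says what it means to witness an atomic formula. Another,
an abstract bounded quantifier $\ub{y}{a}$, interprets the exponential. Their
main theorem \cite[Theorem 2.7]{DO} states that the interpretation is sound if
the parameters satisfy a list of conditions. Three questions remain. Are these
conditions needed? Is there a matching characterisation theorem? Are the
instances discovered in this way really new? The last two are posed in
\cite[Section 5 and Remark 4.11]{DO}. The authors report that they can obtain a
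characterisation only by assuming that its principles are interpretable, and
that they cannot exclude that these principles are inconsistent.

In this paper we answer the three questions. For each choice of parameters we
define a theory $\Ch$ by explicit axiom schemata, and prove the following.

\begin{itemize}
\item The axioms of $\Ch$ are always witnessable, and $\Ch$ proves that every
formula is equivalent to its interpretation. Three conditions on $\sqsubset$,
jointly weaker than those used in \cite{DO}, are necessary and sufficient for
soundness. When they hold,
\[
\Gamma \vdash A \text{ is witnessable} \quad\Longleftrightarrow\quad
\Gamma \vdash A \text{ is provable in } \Ch,
\]
and $\Ch$ is conservative over the target theory (Theorem \ref{main} and
Corollary \ref{cor}).
\item The bounded Diller--Nahm interpretation is incomparable with each of the
other seven sound instances of \cite{DO}. It is the only one of the eight which
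does not validate quantifier-free choice $\mathrm{QF\text{-}AC}^{1,0}$
(Theorem \ref{incomparable}). The other instance proposed as new, the
Herbrandized bounded functional interpretation, is not sound
(Proposition \ref{unsound}).
\item The theory $\Ch$ uses a predicate $\w(x)$, ``$x$ is a witness'', which is
not in the source language. Some such extension is unavoidable: for the bounded
Diller--Nahm interpretation no characterisation of the usual $\exists\forall$
form holds with the quantifiers of the source, whatever the matrix
(Theorem \ref{nonormal}).
\end{itemize}

The characteristic principles build on earlier work. The linear forms of choice,
independence of premise and Markov's principle, and the ``extra principle''
(EP), are due to G.~Ferreira and Oliva \cite{FO11}, who characterised three
particular interpretations of linear logic. Uniform quantifiers appear in
Berger's work \cite{Berger}, and the associated uniformity and idealisation
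principles in \cite{BBS,HB}. Hadzihasanovic and van den Berg \cite{HB} combine
uniform quantifiers with a precisely interpreted predicate, as we do with $\w$.
When $\sqsubset$ is membership, our intuitionistic system is essentially that of
their uniform Diller--Nahm interpretation. More recent general frameworks are
those of F.~Ferreira and Oliva \cite{FO25}, who fix $\sqsubset$ to be
membership, and of Xu \cite{Xu}, who uses one relation for both $\prec$ and
$\sqsubset$. The difficulty in Section \ref{sec-concrete} comes from letting
these two parameters differ.

We treat affine logic in Section \ref{sec-AL}, derive the intuitionistic version
in Section \ref{sec-IL}, and apply it to arithmetic in Section
\ref{sec-concrete}. References to numbered results of \cite{DO} are to the arXiv
version.

\subsection{Intuitionistic affine logic}

The formulas of $\AL$ are built from atoms and $\bot$ by $\otimes$, $\lto$,
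$\bang$, $\forall$ and $\exists$. Its sequent calculus \cite[Table 1]{DO} has
identity, ex falso, cut, exchange, weakening, the usual left and right rules for
$\otimes,\lto,\forall,\exists$, and the three \emph{exponential rules}
\[
\frac{\Gamma, A \vdash B}{\Gamma, \bang A \vdash B}\,(\bang\mathrm{L})
\qquad
\frac{\Gamma, \bang A, \bang A \vdash B}{\Gamma, \bang A \vdash B}\,(\mathrm{con})
\qquad
\frac{\bang\Gamma \vdash A}{\bang\Gamma \vdash \bang A}\,(\bang\mathrm{R}).
\]
The last is called \emph{promotion}. We write $A \Leftrightarrow B$ for the two
sequents $A \vdash B$ and $B \vdash A$. In Sections \ref{sec-AL} and
\ref{sec-IL}, letters denote possibly empty tuples of variables or terms.

\subsection{Intuitionistic logic}

As in \cite{DO}, $\IL$ has $\bot,\wedge,\to,\forall,\exists$ as primitives, and
disjunction is defined using booleans. The two Girard translations \cite{Girard}
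are
\[
\begin{array}{c|ccccc}
 & P & A \wedge B & A \to B & \forall z A & \exists z A \\ \hline
(\cdot)^\bullet & P & A^\bullet \otimes B^\bullet & \bang A^\bullet \lto B^\bullet
 & \forall z A^\bullet & \exists z\, \bang A^\bullet \\
(\cdot)^\circ & \bang P & A^\circ \otimes B^\circ & \bang(A^\circ \lto B^\circ)
 & \bang \forall z A^\circ & \exists z A^\circ
\end{array}
\]
In $\AL$ we have $A^\circ \Leftrightarrow \bang A^\bullet$. An intuitionistic
derivation of $\Gamma \vdash A$ gives an affine derivation of
$\Gamma^\circ \vdash A^\circ$ from the translated axioms
\cite[Propositions 1.4 and 1.5]{DO}.

\section{Characterising the Parametrised Interpretation of $\AL$}
\label{sec-AL}

Fix a target $\AL$-theory $\T$. Its formulas are called \emph{internal} and are
denoted by Greek letters. Variables are sorted, and the finite types are among
the sorts. The theory $\T$ has the typed combinators $\mathrm K$ and $\mathrm S$
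with their equations, and a reflexive equality satisfying
$\bang(s=t), \varphi[s] \vdash \varphi[t]$ for all $\varphi$. Fix also a set of
\emph{computational} predicate symbols. (If such a symbol also occurs in $\T$,
we keep two distinct copies.) A \emph{choice of parameters} consists of the
following data.

\begin{enumerate}
\item[(P1)] For each type, an internal formula $\W(x)$ with no other free
variable. A \emph{$\W$-term} is a closed term $t$ with $\vdash_\T \W(t)$. We
require that $\mathrm K$ and $\mathrm S$ are $\W$-terms, that every type has a
$\W$-term, and that $\bang\W(f), \bang\W(x) \vdash_\T \W(fx)$. Thus closed
$\lambda$-terms built from $\W$-terms are $\W$-terms.

\item[(P2)] For each computational $P$, an internal formula $|P(z)|^x_y$ with free
variables among $z$ and the typed tuples $x,y$. In \cite{DO} the tuple $y$ is
empty and this formula is written $z \prec^P x$. The more general form is that
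of \cite{FO25}.

\item[(P3)] For each internal $\varphi$ and typed tuple $y$, an internal formula
$\ub{y}{a}\varphi$. The types of the tuple $a$ depend only on those of $y$. This
operation binds $y$, introduces no free variables other than $a$, commutes with
substitution, and respects equivalence provable in $\T$. If $y$ is empty, then so
is $a$, and $\ub{y}{a}\varphi$ is $\varphi$.
\end{enumerate}

Some of these conventions, such as the existence of $\W$-terms and the treatment
of substitution and empty tuples, are used in \cite{DO} without being listed. We
write $\varphi(y)$ to distinguish the tuple $y$, and then put
$\Box_a\varphi :\equiv \bang\,\ub{y}{a}\varphi$.

\subsection{The interpretation and the witness predicate}

For each type we add one more computational predicate $\w(z)$, with
$|\w(z)|^x :\equiv \bang(z=x)$. We put
\[
\Aw z\,A :\equiv \forall z(\w(z) \lto A), \qquad
\Ew z\,A :\equiv \exists z(\w(z) \otimes A),
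\]
iterated for tuples. Let $\mathcal L$ be the language of $\T$ with all the
computational predicates added.

\begin{definition}[{\cite[Definitions 2.4 and 2.5]{DO}}]
Each formula $A$ of $\mathcal L$ has an internal \emph{matrix} $|A|^x_y$, with
fresh \emph{witnesses} $x$ and \emph{counter-witnesses} $y$. Internal atoms are
their own matrices, computational atoms are given by (P2), and
\[
\begin{array}{rclrcl}
|A \lto B|^{f,g}_{x,v} &:\equiv& |A|^x_{gxv} \lto |B|^{fx}_v \qquad&
|\forall z A|^x_y &:\equiv& \forall z\,|A|^x_y \\[1mm]
|A \otimes B|^{x,u}_{y,v} &:\equiv& |A|^x_y \otimes |B|^u_v &
|\exists z A|^x_y &:\equiv& \exists z\,|A|^x_y \\[1mm]
|\bang A|^x_a &:\equiv& \bang\,\ub{y}{a}|A|^x_y .
\end{array}
\]
A sequent $\Gamma \vdash A$ is \emph{witnessable} if there are $\W$-terms
$\gamma,t$ such that
\[
\bang\W(x,v),\ |\Gamma|^x_{\gamma x v} \vdash_\T |A|^{tx}_v .
\]
\end{definition}

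An internal formula is its own matrix. By the equality axioms, $\T$ proves
\begin{equation}\label{wq}
|\Aw z\,A|^f_{z,y} \Leftrightarrow |A|^{fz}_y, \qquad
|\Ew z\,A|^{z,x}_y \Leftrightarrow |A|^x_y .
\end{equation}
In particular, the matrix of $\Ew x\,\Aw y\,\varphi$ is equivalent to $\varphi$.

The conditions of \cite{DO} may be assumed for only some matrices. To allow for
this, fix a class $\C$ of formulas $\varphi(y)$ with distinguished tuple. We
require that $\C$ contains all those with $y$ empty, and is closed under renaming
of $y$, substitution for the other variables, and equivalence in $\T$. Let $\LC$
consist of the formulas of $\mathcal L$ in which every subformula $\bang B$ has
$|B|^x_y(y) \in \C$. Throughout this section, sequents and derivations are in
$\LC$. The main case is that $\C$ contains all formulas, so that
$\LC = \mathcal L$.

\subsection{The characteristic principles}

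\begin{definition}
The $\AL$-theory $\Ch$ has as axioms the sequents provable in $\T$ and all
instances of the following schemata, with $\varphi,\psi$ internal.
\[
\begin{array}{ll}
\text{(Wit)} & \vdash \w(t) \text{ for $\W$-terms $t$}; \quad
 \w(f),\w(x) \vdash \w(fx); \quad \w(x) \vdash \bang\w(x); \quad
 \w(x) \vdash \bang\W(x) \\[1mm]
\text{(At)} & P(z) \Leftrightarrow \Ew x\,\Aw y\,|P(z)|^x_y
 \quad\text{for computational $P$, including $\w$} \\[1mm]
\text{(AC)} & \Aw x\,\Ew y\,\Aw z\,\varphi \vdash \Ew f\,\Aw x,z\;\varphi[fx/y] \\[1mm]
\text{(IP)} & \Aw x\,\varphi \lto \Ew y\,\Aw z\,\psi \vdash
 \Ew y\,(\Aw x\,\varphi \lto \Aw z\,\psi) \\[1mm]
\text{(MP)} & \Aw x\,\varphi \lto \psi \vdash \Ew x\,(\varphi \lto \psi) \\[1mm]
\text{(EP)} & \Aw x,y\,(\varphi \otimes \psi) \vdash
 \Aw x\,\varphi \otimes \Aw y\,\psi \\[1mm]
\text{(U)} & \forall z\,\Ew x\,\Aw y\,\varphi \vdash \Ew x\,\Aw y\,\forall z\,\varphi \\[1mm]
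\text{(I)} & \Aw y\,\exists z\,\varphi \vdash \exists z\,\Aw y\,\varphi \\[1mm]
\text{(Ex)} & \bang\,\Ew x\,\Aw y\,\varphi \Leftrightarrow \Ew x\,\Aw a\;\Box_a\varphi
 \quad\text{for } \varphi(y) \in \C .
\end{array}
\]
As usual, no variable may be captured or freed when a quantifier is moved.
\end{definition}

\begin{lemma}\label{axioms}
For every choice of parameters, the axioms of $\Ch$ are witnessable.
\end{lemma}

\begin{proof}
Sequents provable in $\T$ need no terms. The four parts of (Wit) are witnessed by
$t$, by $\lambda f,x.fx$, by the identity, and by the empty tuple. In each of the
other axioms the two sides have the same witnesses and counter-witnesses up to
order, and by \eqref{wq} both matrices are equivalent to the formula in this
list:
\[
\begin{array}{llllll}
\text{(At)} & |P(z)|^x_y &
\text{(AC)} & \varphi[fx/y] &
\text{(IP)} & \varphi[gz/x] \lto \psi \\
\text{(MP)} & \varphi \lto \psi \quad&
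\text{(EP)} & \varphi \otimes \psi \quad&
\text{(U)} & \forall z\,\varphi \\
\text{(I)} & \exists z\,\varphi &
\text{(Ex)} & \Box_a\varphi .
\end{array}
\]
For (Ex) we also use that $\sqsubset$ respects equivalence. So projections
witness all of them.
\end{proof}

\begin{lemma}\label{char}
For every choice of parameters and every $A \in \LC$, the theory $\Ch$ proves
$A \Leftrightarrow \Ew x\,\Aw y\,|A|^x_y$. Moreover, $\Ch$ proves every
witnessable sequent.
\end{lemma}

\begin{proof}
By (Wit), hypotheses $\w(x)$ can be duplicated, and $\Aw$ and $\Ew$ can be
instantiated with any term built by application from $\W$-terms and variables
satisfying $\w$. Hence the converses of (AC), (IP), (MP), (EP), (U) and (I) are
derivable.

We argue by induction on $A$. Atoms are trivial or given by (At). Suppose that
$A \Leftrightarrow \Ew x\,\Aw y\,\varphi$ and
$B \Leftrightarrow \Ew u\,\Aw v\,\psi$, where $\varphi,\psi$ are the matrices.
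Then
\begin{align*}
A \otimes B &\Leftrightarrow \Ew x,u\,(\Aw y\,\varphi \otimes \Aw v\,\psi)
 \Leftrightarrow \Ew x,u\,\Aw y,v\,(\varphi \otimes \psi) && \text{(EP)}\\
\forall z A &\Leftrightarrow \Ew x\,\Aw y\,\forall z\,\varphi && \text{(U)}\\
\exists z A &\Leftrightarrow \Ew x\,\exists z\,\Aw y\,\varphi
 \Leftrightarrow \Ew x\,\Aw y\,\exists z\,\varphi && \text{(I)}\\
\bang A &\Leftrightarrow \bang\,\Ew x\,\Aw y\,\varphi
 \Leftrightarrow \Ew x\,\Aw a\;\Box_a\varphi && \text{(Ex)}\\
A \lto B &\Leftrightarrow \Aw x\,(\Aw y\,\varphi \lto \Ew u\,\Aw v\,\psi) \\
 &\Leftrightarrow \Aw x\,\Ew u\,\Aw v\,(\Aw y\,\varphi \lto \psi) && \text{(IP)}\\
 &\Leftrightarrow \Aw x\,\Ew u\,\Aw v\,\Ew y\,(\varphi \lto \psi) && \text{(MP)}\\
 &\Leftrightarrow \Ew f,g\,\Aw x,v\,(\varphi[gxv/y] \lto \psi[fx/u])
 && \text{(AC) twice.}
\end{align*}
If $\bang A \in \LC$, then $\bang\,\Ew x\,\Aw y\,\varphi \in \LC$ by \eqref{wq},
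so the derivation stays in $\LC$.

Now let $\gamma,t$ witness $A_1,\dots,A_n \vdash A$, and reason in $\Ch$. From
the $A_i$ we get $x=x_1,\dots,x_n$ with $\w(x)$ and
$\Aw y_i\,|A_i|^{x_i}_{y_i}$. Given $v$ with $\w(v)$, instantiate each $y_i$ with
$\gamma_i x v$. Since $\bang\W(x,v)$ holds by (Wit), the witnessing sequent of
$\T$ gives $|A|^{tx}_v$. Thus $\w(tx)$ and $\Aw v\,|A|^{tx}_v$, which give $A$.
\end{proof}

\subsection{Soundness and completeness}

\begin{definition}
The parameters are \emph{exact for $\C$} if the following conditions hold.
\begin{enumerate}
\item[\Ceta] For each $\varphi(y) \in \C$ there are $\W$-terms $\eta$ with
\[ \bang\W(y),\ \Box_{\eta y}\varphi \vdash_\T \varphi . \]
\item[\Cjoin] For each $\varphi(y) \in \C$ there are $\W$-terms $\sqcup$ with
\[ \bang\W(a,b),\ \Box_{a \sqcup b}\varphi \vdash_\T
   \Box_a\varphi \otimes \Box_b\varphi . \]
\item[\Cbang] Let $\varphi_1(v_1),\dots,\varphi_n(v_n),\psi(y) \in \C$, where
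$n \geq 0$ and $y$ is not free in the $\varphi_i$. Let $x$ be a typed tuple
disjoint from $y$ and the $v_i$. If for some $\W$-terms $f_i$
\[ \bang\W(x,y),\ \Box_{f_1xy}\varphi_1,\dots,\Box_{f_nxy}\varphi_n \vdash_\T \psi, \]
then for some $\W$-terms $g_i$
\[ \bang\W(x,b),\ \Box_{g_1xb}\varphi_1,\dots,\Box_{g_nxb}\varphi_n \vdash_\T \Box_b\psi . \]
\end{enumerate}
\end{definition}

The first two conditions are those of \cite{DO}. (There the conclusion of
\Cjoin{} has no $\bang$, which is equivalent by weakening, promotion and
contraction.) We compare the third with their remaining conditions in Section
\ref{sec-compare}.

\begin{lemma}\label{affine}
For every choice of parameters, the witnessable sequents are closed under all
rules of $\AL$ other than the exponential rules.
\end{lemma}

\begin{proof}
This is the part of the proof of \cite[Theorem 2.7]{DO} which needs no condition
on $\sqsubset$. The terms are recalled in Appendix A.
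\end{proof}

\begin{theorem}[Soundness and completeness]\label{main}
For every choice of parameters, the theorems of $\Ch$ form the least set of
sequents which contains the witnessable sequents and is closed under the rules of
$\AL$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] The parameters are exact for $\C$.
\item[(b)] The witnessable sequents are closed under the rules of $\AL$.
\item[(c)] A sequent is witnessable if and only if it is provable in $\Ch$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{axioms} and \ref{char}, and it
gives (b)$\Leftrightarrow$(c).

(a)$\Rightarrow$(b). By Lemma \ref{affine} only the exponential rules remain. Let
$\varphi(y)$ be $|A|^x_y$, where $\bang A$ is the principal formula.

For $(\bang\mathrm L)$, let $s$ be the counter-witness for $A$ in the premise. It
is built from $\W$-terms and variables assumed to be in $\W$, so $\bang\W(s)$ is
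available. By \Ceta, $\Box_{\eta s}\varphi$ implies $\varphi[s/y]$. So $\eta s$
serves as counter-witness for $\bang A$, and the other terms are unchanged.

For (con), identify the witnesses of the two copies of $\bang A$ in the premise.
If $s_1,s_2$ are then their counter-witnesses, \Cjoin{} shows that
$s_1 \sqcup s_2$ serves in the conclusion.

For $(\bang\mathrm R)$, the witnessed premise is
$\bang\W(x,y), |\bang\Gamma|^x_{\gamma x y} \vdash_\T |A|^{tx}_y$. This is the
hypothesis of \Cbang, with $\psi \equiv |A|^{tx}_y$ and with the matrices of
$\Gamma$ as the $\varphi_i$. The conclusion of \Cbang{} says that $g,t$ witness
$\bang\Gamma \vdash \bang A$.

(b)$\Rightarrow$(a). For $\varphi(y) \in \C$ let
$\Phi :\equiv \Aw y\,\varphi$. By \eqref{wq} and (P3), the formulas $\Phi$ and
$\bang\Phi$ lie in $\LC$, have no witnesses, and have matrices equivalent to
$\varphi$ and $\Box_a\varphi$. The sequents $\bang\Phi \vdash \Phi$ and
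$\bang\Phi \vdash \bang\Phi \otimes \bang\Phi$ are derivable in $\AL$, and so are
witnessable by (b). Their witnessability is exactly \Ceta{} and \Cjoin.

Now assume the hypothesis of \Cbang, and let
$\Phi_i :\equiv \Aw v_i\,\varphi_i$ and $\Psi :\equiv \Aw y\,\psi$. The matrix of
$\bang\w(x)$ is equivalent to $\bang(x=x')$, where $x'$ is its witness. So, by the
equality axioms, the $f_i$ witness
\[ \bang\w(x), \bang\Phi_1,\dots,\bang\Phi_n \vdash \Psi . \]
By (b), the same sequent with conclusion $\bang\Psi$ is witnessable. That is, for
some $\W$-terms $g_i$,
\[ \bang\W(x',b),\ \bang(x=x'),\ \Box_{g_1x'b}\varphi_1,\dots,\Box_{g_nx'b}\varphi_n
   \vdash_\T \Box_b\psi . \]
Substituting $x$ for $x'$ gives the conclusion of \Cbang.
\end{proof}

\begin{corollary}\label{cor}
Suppose that the parameters are exact for $\C$.
\begin{enumerate}
\item[(i)] Every source theory in $\LC$ whose non-logical axioms are witnessable
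is contained in $\Ch$, and all its theorems are witnessable.
\item[(ii)] $\Ch$ is conservative over $\T$ for internal sequents. In particular
it is consistent if $\T$ is.
\item[(iii)] If $\vdash_\Ch \Aw x\,\Ew y\,\Aw z\,\varphi$, then
$\bang\W(x,z) \vdash_\T \varphi[tx/y]$ for some $\W$-terms $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
All three follow from Theorem \ref{main}(c). For (ii), an internal sequent is
witnessable exactly when $\T$ proves it. For (iii), use \eqref{wq}.
\end{proof}

\subsection{Comparing the two sets of conditions}\label{sec-compare}

In place of \Cbang, Dinis and Oliva assume the following.
\begin{enumerate}
\item[(Q$_1$)] If $\bang\Delta,\varphi_1,\dots,\varphi_n \vdash_\T \psi$ and $y$
is not free in $\Delta$, then
\[ \bang\Delta,\ \ub{y}{a}\varphi_1,\dots,\ub{y}{a}\varphi_n \vdash_\T \ub{y}{a}\psi . \]
\item[(Q$_2$)] $\vdash_\T \ub{y}{a}\bang\W(y)$.
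\item[\Ccomp] For each $\varphi(v) \in \C$ and typed tuple $y$ not free in
$\varphi$ there are $\W$-terms $\circ$ with
\[ \bang\W(f,b),\ \Box_{f \circ b}\varphi \vdash_\T \ub{y}{b}\Box_{fy}\varphi . \]
\end{enumerate}
They display (Q$_1$) with a single premise. The form above is the one applied in
their treatment of promotion.

\begin{proposition}\label{compare}
Conditions \textup{(Q$_1$)}, \textup{(Q$_2$)} and \Ccomp{} imply \Cbang. If $\C$
contains all formulas, then \Cbang{} implies \Ccomp. There are parameters which
are exact for all formulas but violate \textup{(Q$_1$)}, even with a single
premise.
\end{proposition}

\begin{proof}
Apply (Q$_1$) to the hypothesis of \Cbang. The side formulas are $\bang\W(x)$ and
those $\bang\varphi_i$ for which $v_i$ is empty. Remove the premise
$\ub{y}{b}\bang\W(y)$ by (Q$_2$). Obtain each premise
$\ub{y}{b}\Box_{f_ixy}\varphi_i$ from $\Box_{(f_ix)\circ b}\varphi_i$ by \Ccomp,
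and then promote. Conversely, \Ccomp{} follows from \Cbang{} with $n=1$,
$x \equiv f$ and $\psi \equiv \Box_{fy}\varphi$.

For the example, take as target Heyting arithmetic with finite sequence types,
with $\W$ always true. Let a bound be a pair of a finite sequence $s$ and a number
$e$, and put
\[ \ub{y}{(s,e)}\varphi \;:\equiv\; \forall y \in s\;\varphi \;\vee\;
   (e=1 \wedge \forall y \in s\;\neg\varphi). \]
The three conditions hold using singletons and unions for $s$, and always
choosing $e=0$. But (Q$_1$) fails for $\bot \vdash y=0$ at the bound
$(\langle 0,1\rangle,1)$.
\end{proof}

Hence the soundness theorem of \cite{DO} is a special case of Corollary
\ref{cor}(i), with $\C$ generated by the matrices of the source theory. No further
hypothesis is needed to obtain completeness.

\section{Characterising the Parametrised Interpretations of $\IL$}
\label{sec-IL}

Now let $\T$ be an $\IL$-theory. We regard it as an $\AL$-theory by reading
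$\wedge,\to$ as $\otimes,\lto$ and adding $\varphi \vdash \bang\varphi$ for all
internal $\varphi$. For an intuitionistic formula $A$, let $\ii{A}^x_y$ be
$|A^\bullet|^x_y$ with all $\bang$ erased. As in \cite[Proposition 3.3]{DO},
conjunction and $\forall$ are treated as before, and
\[
\ii{A \to B}^{f,g}_{x,v} \equiv \big(\ub{y}{gxv}\ii{A}^x_y\big) \to \ii{B}^{fx}_v,
\qquad
\ii{\exists z A}^x_a \equiv \exists z\,\ub{y}{a}\ii{A}^x_y .
\]
An intuitionistic sequent $\Gamma \vdash A$ is \emph{witnessable} if
$\bang\Gamma^\bullet \vdash A^\bullet$ is. For parameters which are exact for a
class containing the relevant matrices, Theorem \ref{main} already describes
these sequents. It also shows that the second interpretation of \cite{DO}, based
on $\Gamma^\circ \vdash A^\circ$, witnesses the same sequents, because the two
translations are interderivable. The extra assumptions (Q$_3$)--(Q$_5$) of
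\cite[Theorem 3.14]{DO} are not needed for this conclusion.

When the parameters are exact for all formulas, we can give a purely
intuitionistic axiomatisation.

\begin{definition}
The $\IL$-theory $\Chi$ consists of $\T$, the intuitionistic readings of (Wit),
(At), (AC), (IP) and (U), and
\[
\begin{array}{ll}
\text{(B)} & \Aw y\,\varphi \vdash \Aw a\,\ub{y}{a}\varphi \\[1mm]
\text{(MP$_\sqsubset$)} & \Aw y\,\varphi \to \psi \vdash
 \Ew a\,\big((\ub{y}{a}\varphi) \to \psi\big) \\[1mm]
\text{(I$_\sqsubset$)} & \Aw a\,\exists z\,\ub{y}{a}\varphi \vdash
 \exists z\,\Aw y\,\varphi .
\end{array}
\]
\end{definition}

\begin{theorem}\label{mainIL}
Suppose that the parameters are exact for all formulas.
\begin{enumerate}
\item[(i)] $\Chi$ proves $A \leftrightarrow \Ew x\,\Aw y\,\ii{A}^x_y$ for every
$A$.
\item[(ii)] A sequent is witnessable if and only if it is provable in $\Chi$.
\item[(iii)] If $\vdash_{\Chi} \Aw x\,\Ew y\,\Aw z\,\varphi$, then
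$\W(x,z) \vdash_\T \varphi[tx/y]$ for some $\W$-terms $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), repeat the induction of Lemma \ref{char}. Conjunction needs only that
$\w$ is inhabited. In the cases of $\to$ and $\exists$ use (MP$_\sqsubset$) and
(I$_\sqsubset$), whose converses follow from (B). As in that lemma, witnessable
sequents are then provable. Here (B) is used to pass from $\Aw y_i$ to
$\ub{y_i}{\gamma_i x v}$.

The rest follows from Theorem \ref{main} and Corollary \ref{cor}(iii), once we
show that $\Ch$ proves the $\circ$-translations of the axioms of $\Chi$. Up to
equivalence in $\Ch$, this translation fixes internal formulas, commutes with
$\Ew$, and sends $\Aw y\,A$ to $\bang\,\Aw y\,A^\circ$. By (Ex), used with and
without $x$,
\begin{equation}\label{ex2}
\bang\,\Aw y\,\varphi \Leftrightarrow \Aw a\;\Box_a\varphi, \qquad
\bang\,\Ew x\,\Aw y\,\varphi \Leftrightarrow \Ew x\,\bang\,\Aw y\,\varphi .
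\end{equation}
For any $A$, write $A \Leftrightarrow \Ew u\,\Aw v\,\varphi$ by Lemma \ref{char}.
Then $\bang\,\Ew x\,A \vdash \Ew x,u\;\bang\,\Aw v\,\varphi$ by \eqref{ex2}, and
$\w(u), \bang\,\Aw v\,\varphi \vdash \bang A$ by promotion. Hence
\begin{equation}\label{ex3}
\bang\,\Ew x\,A \vdash \Ew x\,\bang A .
\end{equation}

The axioms of $\T$ and (Wit) are immediate, and (At) and (B) follow from
\eqref{ex2}. After rewriting with the first half of \eqref{ex2}, the translations
of (MP$_\sqsubset$) and (I$_\sqsubset$) follow from (MP) and (I). For (AC) and
(U), the translated premise begins with $\bang$ and implies the premise of the
affine axiom. Apply that axiom, promote, and use \eqref{ex3}. Finally, the
translated premise of (IP) is
$\bang(\bang\,\Aw x\,\varphi \lto \Ew y\,\bang\,\Aw z\,\psi)$. By \eqref{ex2} and
the affine (IP) it implies $\Ew y\,(\bang\,\Aw x\,\varphi \lto \Aw z\,\psi)$. Now
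promote, and use \eqref{ex3} and $\bang(\bang B \lto C) \vdash
\bang(\bang B \lto \bang C)$.
\end{proof}

Applying (IP), (MP$_\sqsubset$), (AC) and (U) in this order, we see that $\Chi$
proves
\begin{equation}\label{normal}
\forall z\,(\Aw x\,\varphi \to \Ew y\,\Aw v\,\psi) \;\vdash\;
\Ew y,g\,\Aw v\,\forall z\,\big((\ub{x}{gv}\varphi) \to \psi\big).
\end{equation}

\section{Concrete Interpretations of $\HA$}
\label{sec-concrete}

Let the target be $\mathbf{N}\text{-}\HA$ with finite sequence types, or any
extension of it with the same terms which is true in the full set-theoretic type
structure $\mathcal S$. The results below hold for each such target. As usual,
$0$ is the type of numbers, $1$ is $0 \to 0$, and $2$ is $1 \to 0$.

In \cite{DO}, the quantifiers of a source sentence are relativised to
computational typing predicates. We write these predicates as $\st$, and the
relativised quantifiers as $\As$ and $\Es$. A sentence is \emph{valid} in an
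instance if it is witnessable. The twelve instances of \cite[Figure 2]{DO} are
the following. Rows give $|\st(z)|^a$, and columns give $\ub{y}{a}\varphi$.
\[
\begin{array}{c|cccc}
 & \varphi[a/y] & \forall y\,\varphi & \forall y \maj a\;\varphi
 & \forall y \in a\;\varphi \\ \hline
z = a & \text{D} & \text{mr} & - & \text{DN} \\
z \maj a & - & \text{bmr} & \text{bfi} & \text{BDN} \\
z \in a & \text{HD} & \text{Hr} & \text{Hbfi} & \text{HDN}
\end{array}
\]
Here D is Dialectica, mr is modified realizability, DN is Diller--Nahm, bfi is
the bounded functional interpretation, and Hr is Herbrand realizability. The
prefixes b and B mean ``bounded'', and H means ``Herbrand''. The two dashes are
discarded as unsound in \cite{DO}. In the second row and the third column,
$\W(x)$ is $x \maj x$, and $\forall y$ is restricted to such $y$. Elsewhere $\W$
is always true.

The relation $\maj$ is Bezem's strong majorizability \cite{Bezem}, extended to
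sequences as in \cite{DO}. It is $\leq$ at type $0$, and
\begin{align*}
f \maj g &:\equiv \forall x,y\,(x \maj y \to fx \maj gy \wedge gx \maj gy),\\
a \maj b &:\equiv |a| \leq |b| \wedge \forall i<|a|\,(a_i \maj b_i)
 \wedge \forall i<|b|\,(b_i \maj b_i).
\end{align*}
It is transitive, and $x \maj y$ implies $y \maj y$. We call $y$ \emph{monotone}
if $y \maj y$, and write $\Am$ for quantification over monotone objects. At type
$1$, $z \maj b$ says that $b$ is nondecreasing and $z \leq b$ pointwise. In that
case $z \maj z^M \maj b$, where $z^M n := \max_{i \leq n} zi$. The length of a
sequence and the pointwise maximum of its entries are given by monotone terms.

The instances mr, DN, bmr, bfi, BDN, Hr and HDN are exact for all formulas, by
Proposition \ref{compare}. Indeed (Q$_1$) and (Q$_2$) are clear. For
$\eta,\sqcup,\circ$ take empty tuples in the second column; identity, maximum and
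application in the third; and singleton, union and indexed union in the fourth.

For BDN the unions need some care, since concatenation is not monotone. Instead,
put each entry at a position given by a fixed injective coding of its indices,
and fill the gaps with the zero object. For example, $a \sqcup b$ has $a_i$ at
position $2i$ and $b_i$ at position $2i+1$. The zero object is majorized by every
monotone object, so these operations are monotone.

Thus Theorem \ref{mainIL} applies to all seven instances. We do not revisit the
verification of the arithmetical axioms in \cite{DO}, as nothing below depends on
it. In the three \emph{bounded} instances bmr, bfi and BDN, axiom (At) reads
$\st(z) \leftrightarrow \Ew a\,(z \maj a)$, so $\w(z)$ implies $\st(z)$.

\subsection{Quantifier-free choice}

For $R$ of type $1 \to 0 \to 0$ put
\[
A(R) :\equiv \As z^1\,\Es n^0\,(Rzn=0), \qquad
\beta(R,f,b) :\equiv \forall z \maj b\;\exists n \leq fb\;(Rzn=0).
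\]
Quantifier-free choice from type $1$ to type $0$ is the sentence
\[
\QFAC :\equiv \As R\,\big(A(R) \to \Es F^2\,\As z^1\,(Rz(Fz)=0)\big).
\]

\begin{lemma}\label{bounded}
In each bounded instance, $\Chi$ proves
\begin{enumerate}
\item[(i)] $A(R) \leftrightarrow \Ew f\,\Aw b\;\beta(R,f,b)$;
\item[(ii)] $\Ew f\,\Aw c\;\Am b \maj c\;\beta(R,f,b) \to
\Es F\,\As z\,(Rz(Fz)=0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The implication from right to left follows from (At). Conversely, given
$A(R)$ and $\w(b)$ we have
$\forall z\,(z \maj b \to \Ew m\,\exists n \leq m\,(Rzn=0))$. Apply (IP), (U) and
(AC).

(ii) Let $Fz$ be the least $n \leq f(z^M)$ with $Rzn=0$, or $0$ if there is none.
If $z \maj b$, then $Fz \leq f(z^M) \leq fb$. So $F \maj f$, and hence $\st(F)$.
If $\st(z)$, take $c$ with $\w(c)$ and $z \maj c$. The hypothesis with $b := z^M$
gives $Rz(Fz)=0$.
\end{proof}

\begin{proposition}\label{qfac}
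$\QFAC$ is valid in \textup{D, mr, DN, bmr, bfi, Hr} and \textup{HDN}.
\end{proposition}

\begin{proof}
For D this is the standard interpretation of choice \cite{Troelstra}. In mr and
DN, (At) gives $\st \leftrightarrow \w$, so $\QFAC$ follows from (AC). In bmr and
bfi, axiom (B) turns the right side of Lemma \ref{bounded}(i) into the hypothesis
of (ii).

In Hr and HDN, $\w(z)$ again implies $\st(z)$. So $A(R)$ and (AC) give $f$ with
$\w(f)$ and $\Aw z\,\exists n \in fz\,(Rzn=0)$. By (B) the same holds for all $z$
with $\st(z)$. Let $F_R z$ be the first $n$ in $fz$ with $Rzn=0$, or $0$ if there
is none. If $R \in r$ and $\w(r)$, then $F_R$ belongs to the sequence
$\langle F_{r_i}\rangle_{i<|r|}$, which satisfies $\w$. So $\st(F_R)$.
\end{proof}

\subsection{A join principle}

Write $z \vee z'$ for the pointwise maximum. For $c$ of type $1$ and $Z$ of type
$0 \to 1$, let $z_i := (\min(Zi,c))^M$. Let $J(G,F,c,L,Z)$ be a quantifier-free
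formula expressing
\[
\exists i,j \leq L\,\big(i<j \wedge G(z_i \vee z_j) \leq F z_i\big),
\]
and put
\[
\JOIN :\equiv \As G^2\,\Es F^2\,\As c^1\,\Es L^0\,\As Z\;J(G,F,c,L,Z).
\]
We show that in BDN a witness for $\QFAC$ contains enough information to witness
$\JOIN$, and that no closed term does so.

\begin{proposition}\label{implication}
$\QFAC \to \JOIN$ is valid in \textup{BDN}.
\end{proposition}

\begin{proof}
Reason in $\Chi$ and assume $\QFAC$. Given $\st(G)$, take $f$ with $\w(f)$ and
$G \maj f$. Let $\mathbf 1$ be the constant functional with value $1$, and put
\[
\varphi(R,b) :\equiv R \maj \mathbf 1 \wedge \beta(R,f,b), \qquad
\psi(R,F,c) :\equiv \Am z \maj c\;\exists n \leq Fz\;(Rzn=0).
\]
If $\Aw b\,\varphi$, then $\st(R)$, and $A(R)$ holds by Lemma \ref{bounded}(i).
So $\QFAC$ gives a choice functional $F_0$ with $\st(F_0)$. Any $F$ with $\w(F)$
and $F_0 \maj F$ then satisfies $\Aw c\,\psi$. Therefore
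$\forall R\,(\Aw b\,\varphi \to \Ew F\,\Aw c\,\psi)$. By \eqref{normal} there are
$F,g$ satisfying $\w$ such that
\begin{equation}\label{cover}
\Aw c\;\forall R\,\big(\Am b \in gc\;\varphi(R,b) \to \psi(R,F,c)\big).
\end{equation}

We claim that this $F$ works for $\JOIN$. Given $\st(c_0)$, take $c$ with $\w(c)$
and $c_0 \maj c$. Put $B := gc$ and $L := |B|$. Then $\w(L)$ holds, and the
entries $B_l$ are monotone. Let $Z$ be arbitrary. The functions $z_i$ formed from
$Z$ and $c_0$ are monotone, and $z_i \maj c$. We must prove $J(G,F,c_0,L,Z)$.

This formula is decidable, so it suffices to prove its double negation. We may
therefore assume that, for each of the finitely many $i \leq L$ and $l<L$, either
$z_i \maj B_l$ or $z_i n > B_l n$ for some $n$. (The double negation of this
assumption is provable by induction.) Choose $N$ larger than one such $n$ for
each pair of the second kind. Thus $z_i \maj B_l$ whenever $z_i \leq B_l$ holds
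below $N$. We show that
\begin{equation}\label{pigeon}
\text{for each } i \leq L \text{ there is } l<L \text{ with }
z_i \maj B_l \text{ and } fB_l \leq Fz_i .
\end{equation}
Suppose that there is no such $l$ for $i$. Define
\[
Rzn := \begin{cases}
0 & \text{if } n > Fz_i, \text{ or } zm \neq z_i m \text{ for some } m<N,\\
1 & \text{otherwise.}
\end{cases}
\]
Then $R \maj \mathbf 1$. Let $l<L$ and $z \maj B_l$. If $z$ differs from $z_i$
below $N$, then $Rz0=0$. Otherwise $z_i \maj B_l$ by the choice of $N$, so
$fB_l > Fz_i$ and $Rz(fB_l)=0$. Hence $\varphi(R,B_l)$ holds for all $l<L$. By
\eqref{cover} there is $n \leq Fz_i$ with $Rz_in=0$, contrary to the definition
of $R$. This proves \eqref{pigeon}.

By the pigeonhole principle, some $i<j \leq L$ share the same $l$ in
\eqref{pigeon}. Then $z_i \vee z_j \maj B_l$, and so
$G(z_i \vee z_j) \leq fB_l \leq Fz_i$.
\end{proof}

For the negative result we use the standard fact that closed terms of types $2$
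and $1 \to 1$ denote continuous maps on Baire space \cite{Troelstra}. The last
step of the next proof is a form of Kleene's observation that a computation uses
only countably many values of a type $2$ argument \cite{Kleene}.

\begin{lemma}\label{baire}
Let $\Phi$ be a closed term of type $2 \to 2$. Then in $\mathcal S$ there are a
number $k$, a monotone $f$ of type $2$, and nondecreasing functions $c$ and
$z_0,z_1,\dots \leq c$, such that
\[
\Phi f z_i = k \ \text{ for all } i, \qquad
f(z_i \vee z_j) = k+1 \ \text{ for all } i \neq j .
\]
\end{lemma}

\begin{proof}
Let $O$ be the zero functional of type $2$, and put $k := \Phi O(\lambda n.0)$.
By continuity there is $m$ such that $\Phi O z = k$ whenever $z$ vanishes below
$m$. Let $M_i$ be the set of nondecreasing functions which vanish below $m+i$. It
is closed in Baire space, so $M := \prod_i M_i$ is a nonempty completely
metrisable space.

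For a closed term $h$ of type $1 \to 1$ and $i \neq l$, consider the set of
sequences $(z_j)_j \in M$ with $z_i \leq h z_l$ pointwise. It is closed, because
$h$ is continuous. It has empty interior, because we can raise $z_i$ from an
arbitrarily late argument onwards without changing $z_l$. There are countably
many such sets. By the Baire category theorem there is $(z_j)_j \in M$ such that
\begin{equation}\label{generic}
z_i \not\leq h z_l \quad\text{for all closed terms $h$ and all } i \neq l .
\end{equation}
Put $cn := \max_{i \leq n} z_i n$. This function is nondecreasing, and it bounds
every $z_i$ since $z_i n = 0$ for $i>n$. Define
\[
fb := \begin{cases}
0 & \text{if } b \leq h z_l \text{ for some $l$ and some closed term $h$},\\
k+1 & \text{otherwise.}
\end{cases}
\]
Then $f$ preserves the pointwise order, so $f \maj f$. If $i \neq j$, every $l$
differs from at least one of $i$ and $j$. So \eqref{generic} gives
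$f(z_i \vee z_j) = k+1$.

It remains to show that $\Phi f z_l = \Phi O z_l$. Let $D$ be the set of objects
$h z_l$, where $h$ is a closed term with any result type. It contains $z_l$ and
all closed terms, and is closed under application. Define $x \sim y$ by induction
on types. We always require $y \in D$. In addition we require: at type $0$, that
$x=y$; at sequence types, that the lengths agree and corresponding entries are
related; at function types, that $xu \sim yv$ whenever $u \sim v$.

Every constant is related to itself. This is immediate for the combinators and
constructors, and follows for the recursors by induction on the number or on the
length of the sequence. Hence $\Phi \sim \Phi$. Clearly $z_l \sim z_l$. If
$u \sim v$ at type $1$, then $u = v \in D$, so $fu = 0 = Ov$. Thus $f \sim O$,
and therefore $\Phi f z_l = \Phi O z_l = k$.
\end{proof}

\begin{proposition}\label{nojoin}
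$\JOIN$ is not valid in \textup{bmr, bfi} or \textup{BDN}.
\end{proposition}

\begin{proof}
Otherwise $\Chi$ proves $\JOIN$, by Theorem \ref{mainIL}. The $z_i$ in $J$ are
monotone, so $J$ is preserved when $F$ is replaced by a majorant. Also, if $\w(c)$
and $Z \maj \lambda i.c$, then $\st(Z)$. Hence $\Chi$ proves
\[
\Aw f\,\Ew F\,\Aw c\;\exists L\;\forall Z \maj \lambda i.c\;\;J(f,F,c,L,Z).
\]
By Theorem \ref{mainIL}(iii) there is a closed term $\Phi$ such that, in
$\mathcal S$, we can take $F = \Phi f$ for all monotone $f$ and $c$. Let
$k,f,c,z_i$ be given by Lemma \ref{baire}, and put $Zi := z_i$. Then
$Z \maj \lambda i.c$ and $(\min(Zi,c))^M = z_i$. So for some $i<j$ we get
$k+1 = f(z_i \vee z_j) \leq \Phi f z_i = k$, a contradiction.
\end{proof}

\subsection{The bounded Diller--Nahm interpretation is new}

\begin{theorem}\label{incomparable}
Let \textup{X} be any of \textup{D, mr, DN, bmr, bfi, Hr, HDN}. Then $\QFAC$ is
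valid in \textup{X} but not in \textup{BDN}, and some sentence of $\HA$ is valid
in \textup{BDN} but not in \textup{X}.
\end{theorem}

\begin{proof}
By Theorem \ref{mainIL}(ii), validity in a bounded instance is closed under modus
ponens. So Propositions \ref{implication} and \ref{nojoin} show that $\QFAC$ is
not valid in BDN. It is valid in X by Proposition \ref{qfac}. For the second
claim there are two cases.

Suppose that X is bfi or bmr. The sentence $\QFAC \to \JOIN$ is valid in BDN. It
is not valid in X, since $\QFAC$ is valid there and $\JOIN$ is not.

Suppose that X is D, mr, DN, Hr or HDN. Let $\sg\,n := \min(n,1)$, and consider
\[
\UB :\equiv \As G^2\,\Es k\,\As \alpha^1\,\big(G(\sg \circ \alpha) \leq k\big).
\]
This is valid in BDN: given $G \maj f$ with $\w(f)$, take $k := f(\lambda n.1)$.
A witness in X would give a closed term $t$ with $G(\sg \circ \alpha) \leq tG$
for all $G,\alpha$ in $\mathcal S$. (In the Herbrand cases, take the maximum of
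the sequence produced from $\langle G\rangle$.) This fails when $G\alpha$ is the
least $n$ with $\alpha n \neq 0$, and $0$ if there is none.
\end{proof}

\subsection{The witness predicate cannot be avoided}

One would like to have Theorem \ref{mainIL}(i) with the quantifiers $\Es$ and
$\As$ of the source in place of $\Ew$ and $\Aw$. In general this is impossible,
even if one may choose the matrix freely.

\begin{theorem}\label{nonormal}
There is no internal formula $\theta(R,x,y)$, for any tuples $x,y$, such that
\[
\As R\,\big(A(R) \leftrightarrow \Es x\,\As y\;\theta(R,x,y)\big)
\]
is valid in \textup{BDN}.
\end{theorem}

\begin{proof}
Suppose that there is, and put
$\chi(R,x,u,v) :\equiv R \maj \mathbf 1 \wedge x \maj u \wedge
\forall y \maj v\;\theta(R,x,y)$. In $\Chi$, the hypotheses $\w(u)$ and
$\Aw v\,\chi$ imply $\st(R)$ and $\Es x\,\As y\,\theta$, and hence $A(R)$. By
Lemma \ref{bounded}(i) and \eqref{normal}, $\Chi$ proves
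\[
\Aw u\,\Ew f,g\,\Aw b\;\forall R,x\,
\big(\Am v \in gb\;\chi(R,x,u,v) \to \beta(R,f,b)\big).
\]
By Theorem \ref{mainIL}(iii) there are monotone closed terms $s,t$ such that $\T$
proves, for \emph{all} monotone $u$ and $b$,
\begin{equation}\label{internal}
\Am v \in tub\;\chi(R,x,u,v) \to \beta(R,su,b).
\end{equation}

Now reason in $\Chi$, assuming $R \maj \mathbf 1$ and $A(R)$. Take $x \maj u$
with $\w(u)$ and $\As y\,\theta(R,x,y)$. Let $\w(c)$, and let $b \maj c$ be
monotone. Since $tub \maj tuc$, every entry $v$ of $tub$ is majorized by
$\max(tuc)$, which satisfies $\w$. So every $y \maj v$ satisfies $\st$, and the
premise of \eqref{internal} holds. Thus
$\Aw c\;\Am b \maj c\;\beta(R,su,b)$, and Lemma \ref{bounded}(ii) gives the
conclusion of $\QFAC$ for $R$.

An arbitrary $R$ can be replaced by $\lambda z,n.\,\sg(Rzn) \maj \mathbf 1$. So
$\QFAC$ is valid in BDN, contrary to Theorem \ref{incomparable}.
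\end{proof}

\begin{remark}
The obstacle is not inconsistency. In bfi, Lemma \ref{bounded}(i) and (B) show
that $A(R)$ is equivalent to $\Es f\,\As b\,(b \maj b \to \beta(R,f,b))$. So this
equivalence is consistent, and yet it has no witness in BDN.
\end{remark}

\subsection{Two instances which are not sound}

Two entries of the table are missing from Theorem \ref{incomparable}. The
following corrects \cite[Proposition 4.14 and Remark 4.15]{DO}, where Hbfi is
stated to be sound and HD to be equivalent to D.

\begin{proposition}\label{unsound}
Neither \textup{Hbfi} nor \textup{HD} is a sound interpretation of $\HA$.
\end{proposition}

\begin{proof}
The sentence $\Es z^1\,(z0=1 \wedge z1=0)$ is a theorem of $\HA$. A witness in
Hbfi is a monotone sequence containing such a $z$. But all entries of a monotone
sequence are nondecreasing.

For HD, let $X :\equiv \As n\,\Es m\,(\alpha nm=0)$, and consider the theorem
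$\As\alpha\,(X \to X \wedge X)$. Write $X_\alpha(f,b)$ for
$\forall n \in b\;\exists m \in fb\;(\alpha nm=0)$. A witness consists of closed
terms $F_1,F_2,g$ such that, for all $c,f,b_1,b_2$ and all $\alpha \in c$,
\[
X_\alpha(f,\,g c f b_1 b_2) \to X_\alpha(F_1cf,b_1) \wedge X_\alpha(F_2cf,b_2).
\]
Define $0$-$1$ valued functions $\alpha_k$ and $\alpha'_k$ by
\[
\alpha_k nm = 0 \iff n \neq 0 \text{ or } m \geq k, \qquad
\alpha'_k nm = 0 \iff n \neq k .
\]
Take $c := \langle\alpha_k,\alpha'_k\rangle$, $f := \mathrm{id}$,
$b_1 := \langle 0\rangle$ and $b_2 := \langle k\rangle$. Both functions converge
pointwise as $k \to \infty$. By continuity, $\max(F_1cfb_1)$ is eventually
constant, and so is less than $k$ for large $k$. For such $k$, the first conjunct
fails for $\alpha_k$ and the second fails for $\alpha'_k$.

So the premise must fail for both functions, with the same $B := gcfb_1b_2$. Its
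failure for $\alpha'_k$ forces $k \in B$. But then it holds for $\alpha_k$, by
taking $m=k$. This is a contradiction.
\end{proof}

\section{Final Remarks}

We have determined when the parametrised interpretation is sound, and which
sequents it then witnesses. Figure \ref{summary} collects the consequences for
the bounded Diller--Nahm interpretation.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
Instance X & Valid in X, not in BDN & Valid in BDN, not in X \\ \hline
bfi, bmr & $\QFAC$ & $\QFAC \to \JOIN$ \\
D, mr, DN, Hr, HDN & $\QFAC$ & $\UB$ \\ \hline
HD, Hbfi & \multicolumn{2}{c}{not sound}
\end{tabular}
\caption{The bounded Diller--Nahm interpretation and the other instances}
\label{summary}
\end{figure}

The characteristic theories of bfi and BDN differ only in the reading of
$\sqsubset$. Passing from majorants to finite sets weakens (B), and so loses
$\QFAC$. It also strengthens (MP$_\sqsubset$), which provides the finite cover
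behind $\QFAC \to \JOIN$. This confirms the expectation in
\cite[Remark 4.11]{DO}, and shows that neither interpretation refines the other.

The theory $\Ch$ contains the witnessable axioms of the source as they stand. We
do not claim that schemata such as induction extend to formulas containing $\w$.
We have also not determined all inclusions among the seven instances other than
BDN, nor whether the characteristic principles of BDN have a natural
axiomatisation in the language of $\HA$ alone. By Theorem \ref{nonormal}, such an
axiomatisation could not rest on an $\Es\As$ normal form.

\begin{thebibliography}{99}

\bibitem{BBS} B.~van den Berg, E.~Briseid and P.~Safarik. A functional
interpretation for nonstandard arithmetic. \emph{Ann. Pure Appl. Logic}
163:1962--1994, 2012.

\bibitem{Berger} U.~Berger. Uniform Heyting arithmetic. \emph{Ann. Pure Appl.
Logic} 133:125--148, 2005.

\bibitem{Bezem} M.~Bezem. Strongly majorizable functionals of finite type: a
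model for bar recursion containing discontinuous functionals. \emph{J. Symbolic
Logic} 50:652--660, 1985.

\bibitem{DN} J.~Diller and W.~Nahm. Eine Variante zur Dialectica-Interpretation
der Heyting-Arithmetik endlicher Typen. \emph{Arch. Math. Logik
Grundlagenforsch.} 16:49--66, 1974.

\bibitem{DO} B.~Dinis and P.~Oliva. Parametrised functional interpretations.
arXiv:2005.05794, 2020. Journal version: A parametrised functional interpretation
of Heyting arithmetic. \emph{Ann. Pure Appl. Logic} 172:102940, 2021.

\bibitem{FN} F.~Ferreira and A.~Nunes. Bounded modified realizability.
\emph{J. Symbolic Logic} 71:329--346, 2006.

\bibitem{FO05} F.~Ferreira and P.~Oliva. Bounded functional interpretation.
\emph{Ann. Pure Appl. Logic} 135:73--112, 2005.

\bibitem{FO25} F.~Ferreira and P.~Oliva. The uniform functional interpretation
with informative types. arXiv:2508.12781, 2025.

\bibitem{FO11} G.~Ferreira and P.~Oliva. Functional interpretations of
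intuitionistic linear logic. \emph{Log. Methods Comput. Sci.} 7(1:9), 2011.

\bibitem{Girard} J.-Y.~Girard. Linear logic. \emph{Theoret. Comput. Sci.}
50:1--102, 1987.

\bibitem{Godel} K.~G\"odel. \"Uber eine bisher noch nicht ben\"utzte Erweiterung
des finiten Standpunktes. \emph{Dialectica} 12:280--287, 1958.

\bibitem{HB} A.~Hadzihasanovic and B.~van den Berg. Nonstandard functional
interpretations and categorical models. arXiv:1402.0784, 2014.

\bibitem{Kleene} S.~C.~Kleene. Recursive functionals and quantifiers of finite
types I. \emph{Trans. Amer. Math. Soc.} 91:1--52, 1959.

\bibitem{Kohlenbach} U.~Kohlenbach. \emph{Applied Proof Theory: Proof
Interpretations and their Use in Mathematics}. Springer, 2008.

\bibitem{Kreisel} G.~Kreisel. Interpretation of analysis by means of constructive
functionals of finite types. In \emph{Constructivity in Mathematics}, pages
101--128. North-Holland, 1959.

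\bibitem{Oliva} P.~Oliva. Unifying functional interpretations. \emph{Notre Dame
J. Formal Logic} 47:263--290, 2006.

\bibitem{Troelstra} A.~S.~Troelstra, editor. \emph{Metamathematical Investigation
of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344.
Springer, 1973.

\bibitem{Xu} C.~Xu. Information propagation and contraction in functional
interpretations. arXiv:2607.19723, 2026.

\end{thebibliography}

\section*{Appendix A: Proof of Lemma \ref{affine}}

We omit the hypotheses $\bang\W(\cdot)$. They can be duplicated, and by (P1) they
are preserved by all the substitutions below. The new terms are $\lambda$-terms
in the old ones, and so are $\W$-terms.

\medskip\noindent\emph{Identity.} Projections witness
$|A|^x_y \vdash |A|^x_y$.

\medskip\noindent\emph{Ex falso and weakening.} Use arbitrary $\W$-terms for the
new formulas, and apply the same rule in $\T$.

\medskip\noindent\emph{Exchange, $(\otimes\mathrm L)$, $(\otimes\mathrm R)$ and
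$(\lto\mathrm R)$.} Keep the terms of the premises, up to reordering and dummy
arguments, and apply the same rule in $\T$.

\medskip\noindent\emph{Quantifier rules.} Keep the terms and apply the same rule
in $\T$. The terms are closed, so the eigenvariable conditions are unaffected.
By (P3), taking matrices commutes with substitution.

\medskip\noindent\emph{Cut.} Suppose that
\[
|\Gamma|^u_{\gamma u y} \vdash |A|^{tu}_y, \qquad
|\Delta|^v_{\delta v x e},\ |A|^x_{cvxe} \vdash |B|^{svx}_e .
\]
Substitute $x := tu$ and $y := cv(tu)e$, and cut in $\T$.

\medskip\noindent\emph{$(\lto\mathrm L)$.} Suppose that
\[
|\Gamma|^u_{\gamma u y} \vdash |A|^{tu}_y, \qquad
|\Delta|^v_{\delta v x e},\ |B|^x_{dvxe} \vdash |C|^{svx}_e .
\]
Let $f,g$ be the witnesses of $A \lto B$. Put $x := f(tu)$, $y' := dvxe$ and
$y := g(tu)y'$. Then $(\lto\mathrm L)$ in $\T$ gives
\[
|\Gamma|^u_{\gamma u y},\ |\Delta|^v_{\delta v x e},\
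|A \lto B|^{f,g}_{tu,\,y'} \vdash |C|^{svx}_e .
\]
The term $svx$ does not depend on $e$, as required. \qed

\end{document}
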